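\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Real linear subspaces in odd degree]{Real linear subspaces on intersections of hypersurfaces of odd degree}
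\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real Fano scheme, Birch's theorem, Euler class, Stiefel manifold, Steenrod operation}
\subjclass[2020]{Primary: 14P05; Secondary: 14N15, 55M20, 55S10}

\begin{abstract}
Let $Q_1,\dots,Q_c$ be real forms of odd degrees in $n$ variables. A count of parameters gives the largest $m$ such that every system of these degrees vanishes on a complex subspace of dimension $m$. We prove that the $Q_i$ vanish on a real subspace of dimension at least $m-m^{4/5}$, as soon as $m$ exceeds an absolute constant. In particular, for every odd $d\ge3$, the optimal number of variables in Birch's theorem over $\RR$ is asymptotic to $m^{d-1}/d!$. The main step is a Borsuk--Ulam theorem for Stiefel manifolds of $2p^r$-frames, obtained by showing that an Euler class is non-zero modulo $p$. One algebraic lemma is deferred to an appendix.
\end{abstract}
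\maketitle

\section{Introduction}\label{intro}

Let $\bd=(d_1,\dots,d_c)$ be a sequence of odd positive integers. For $K=\RR$ or $\CC$, write $m_K(\bd,n)$ for the largest $m$ such that any forms $Q_1,\dots,Q_c$ on $K^n$ of degrees $d_1,\dots,d_c$ vanish on a common linear subspace of dimension $m$. Put
$$
\nu_d(m):=\frac1m\binom{m+d-1}{d}=\prod_{j=1}^{d-1}\frac{m+j}{j+1},\qquad \nu_{\bd}(m):=\sum_{i=1}^c\nu_{d_i}(m).
$$
The subspaces in question are the zeros of a section of a vector bundle of rank $m\nu_{\bd}(m)$ on a Grassmannian of dimension $m(n-m)$. So the expected dimension of their locus is non-negative precisely when
\begin{equation}\label{count}
n\ge m+\nu_{\bd}(m).
\end{equation}

Over $\CC$ this count gives the answer: $m_\CC(\bd,n)\ge m$ if and only if \eqref{count} holds (see \cite[Th\'eor\`eme 2.1]{dm1}). Real systems are Zariski dense among complex ones, so $m_\RR\le m_\CC$. The problem is to decide how much is lost over $\RR$. Birch's theorem \cite{bi} implies that $m_\RR(\bd,n)\to\infty$ as $n\to\infty$. Explicit bounds for one form were given by Aron and H\'ajek \cite{ah}. Dol'nikov and Karasev, who met the question as the odd case of the Gromov--Milman problem, showed with the top Stiefel--Whitney class that
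\begin{equation}\label{eqdk}
n\ge m+m\,\nu_d(m)
\end{equation}
is sufficient \cite[Theorem 4]{dk}, and pointed out the gap between \eqref{count} and \eqref{eqdk}. If one bounds the degree of that class in each variable separately, the factor $m$ in front of $\nu_d(m)$ can be replaced by $d$, but a gap remains. Debarre and Manivel \cite{dm2} found real subspaces on complete intersections of odd degrees, again assuming more than \eqref{count} in general (see the discussion in \cite[Section 1.2]{fk2}). At the threshold \eqref{count} itself, the Euler number was shown to be non-zero for hypersurfaces when $m=2$ by Okonek and Teleman \cite{ot} and by Finashin and Kharlamov \cite{fk1}, and when $m=4$ in \cite{fk2}. For larger even $m$, the last paper expresses this number as an oscillating integral and leaves its evaluation open.

We shall show that $m_\RR$ and $m_\CC$ are asymptotically equal, uniformly in the degrees and in the number of equations. Section \ref{prelim} fixes the algebraic notation. In Section \ref{euler} we reduce the problem for subspaces of dimension $2k$ to finding a monomial with nearly equal exponents in a product of linear forms in $k$ variables. The coefficients of these linear forms have both signs, so there is no evident positivity. In Section \ref{width} we take $k$ to be a power of a prime $p$ and work modulo $p$. The Steenrod operation $\sum x_a^p\,\partial/\partial x_a$ then allows us to pass from $k$ variables to $k/p$ variables at a cost which does not depend on the number of factors (Proposition \ref{propmain}). From this we deduce in Section \ref{main},\\

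\noindent
{\bf Theorem \ref{thmbu}}.
{\it Let $p$ be an odd prime and $k=p^r$ with $r\ge1$. Let $E$ be a real representation of $U(k)$ in which the scalar matrix $e^{2\pi i/p}$ fixes no non-zero vector. If
$$
n\ge\frac{\dim E}{2k}+4pk,
$$
then every continuous map from the Stiefel manifold $V_{2k}(\RR^n)$ to $E$ which is equivariant for the diagonal torus of $U(k)$ has a zero.}\\

\noindent
{\bf Theorem \ref{thmuniform}}.
{\it There is an absolute constant $m_0$ with the following property. If $d_1,\dots,d_c$ are odd, $m\ge m_0$ and $n\ge m+\nu_{\bd}(m)$, then any real forms of degrees $d_1,\dots,d_c$ in $n$ variables vanish on a common real subspace of dimension at least $m-m^{4/5}$.}\\

Thus
$$
m_\CC-m_\CC^{4/5}\le m_\RR\le m_\CC\qquad\mbox{whenever } m_\CC\ge m_0 .
$$
For one form of fixed odd degree $d\ge3$, this replaces the factor $m$ in \eqref{eqdk} by $1+o(1)$, which is optimal (Corollary \ref{corasym}). When $m=2p^r$ and $p$ exceeds the degrees, the real and complex thresholds for $n$ differ by at most $2pm$, however many equations there are (Corollary \ref{corforms}). We do not decide whether $m_\CC-m_\RR$ is bounded.

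Section \ref{further} gives some exact values of $m_\RR$ and treats other tensors and other fields. The appendix proves Lemma \ref{lemblocks}, which is needed when $r\ge2$.

Several of the techniques have precedents. In \cite{lnp,lns}, Brill--Noether classes are shown to be non-zero by taking a parameter to be prime, reducing modulo that prime and appealing to monotonicity. Symmetric polynomials with the $p$-nilpotent derivation $\sum x_a^2\,\partial/\partial x_a$ are studied in \cite{eq,qi}, where a passage from $k$ to $k/p$ variables also occurs. That derivation does not preserve the ideals generated by our linear forms. The description of a Stiefel manifold as a zero set in a product of spheres is a standard device (compare \cite{fh}).

The letter $p$ always denotes an odd prime, and representations are finite-dimensional.

\section{Preliminaries}\label{prelim}

Let $F\in\FF_p[x_1,\dots,x_k]$ be non-zero. Its {\em width} $\wdt(F)$ is the least integer $b$ such that some monomial occurring in $F$ has all its exponents $\le b$. So $\wdt(F)\ge n$ if and only if $F\in(x_1^n,\dots,x_k^n)$. In particular, for $G\ne0$,
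\begin{equation}\label{mono}
\wdt(F)\le\wdt(FG).
\end{equation}
We write $\one=(1,\dots,1)$ and
\begin{equation}\label{defW}
W_k:=\det\bigl(x_a^{b(p-1)}\bigr)_{1\le a,b\le k}=\prod_a x_a^{p-1}\prod_{a<b}\bigl(x_b^{p-1}-x_a^{p-1}\bigr).
\end{equation}
Call $f\in\FF_p[x_1,\dots,x_k]$ {\em admissible} if it is symmetric, it is a constant times a (possibly empty) product of linear forms over $\FF_p$, and $f(\one)\ne0$.

Consider the derivation
$$
D:=\sum_{a=1}^k x_a^p\frac{\partial}{\partial x_a}
$$
of the ring of Laurent polynomials. Since $D^p$ is a derivation and $D^2x_a=0$, we have $D^p=0$. Every linear form $\ell$ over $\FF_p$ satisfies $D\ell=\ell^p$. Hence, if $f$ is admissible, $\sigma:=Df/f$ is a symmetric polynomial, homogeneous of degree $p-1$. The operator $\nabla:=D+\sigma$ satisfies
\begin{equation}\label{nabla}
D(fh)=f\,\nabla h,\qquad \nabla^p=0,\qquad \nabla(gh)=(Dg)h+g\,\nabla h .
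\end{equation}

By a {\em module} we mean an $\FF_p$-vector space with an endomorphism $D$ such that $D^p=0$. On tensor products, and on symmetric and exterior powers, $D$ acts by the Leibniz rule. Every module is a direct sum of Jordan blocks, and it is {\em free} if all of them have size $p$. We use the following standard facts about the Hopf algebra $\FF_p[D]/(D^p)$.
\begin{enumerate}
\item[(a)] In a free module, $\ker D=\im D^{p-1}$ and $\ker D^{p-1}=\im D$.
\item[(b)] A direct summand of a free module is free. So is the quotient of a free module by a free submodule.
\item[(c)] If $V$ is free, then $V\otimes V'$ is free for every module $V'$. Hence $\bigwedge^iV$ and $\Sym^iV$ are free for $0<i<p$.
\item[(d)] Let $0\to V'\to V\to V''\to0$ be exact, with $V$ free and finite-dimensional, and let $0<a<p$. Then $V'$ has as many Jordan blocks of size $a$ as $V''$ has of size $p-a$.
\end{enumerate}

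Finally, suppose that $k=ps$. Divide the variables into $s$ {\em groups} by writing $x_{j,a}:=x_{p(j-1)+a}$ for $1\le j\le s$ and $1\le a\le p$. Let $M$ be the ring of polynomials which are symmetric in each group. It is the polynomial ring on the elementary symmetric functions $e_{j,1},\dots,e_{j,p}$ of the groups. Put
$$
z_j:=e_{j,p},\qquad Z_j:=z_j^p,\qquad I:=(e_{j,i}\mid 1\le j\le s,\ 1\le i<p)\subset M,
$$
and denote by $\overline F$ the image of $F\in M$ in $M/I=\FF_p[z_1,\dots,z_s]$. Let $F|_u$ be the result of substituting $x_{j,a}=u_j$ for all $j$ and $a$. As $p$ divides $\binom pi$ for $0<i<p$, we have
\begin{equation}\label{diag}
F|_u=\overline F(u_1^p,\dots,u_s^p).
\end{equation}
So $F\in I$ if and only if $F|_u=0$. By the chain rule, $(DF)|_u=\sum_ju_j^p\,\partial(F|_u)/\partial u_j$, which is zero by \eqref{diag}. Therefore
\begin{equation}\label{DMI}
D(M)\subset I .
\end{equation}
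The power sums $P_{j,i}:=\sum_ax_{j,a}^i$, for $i\in\ZZ$, satisfy $P_{j,i}|_u=0$. From $Dx^b=bx^{b+p-1}$ and Wilson's theorem we get
\begin{equation}\label{trace}
P_{j,i}^{\,p}=P_{j,pi}=-D^{p-1}P_{j,\,pi-(p-1)^2}.
\end{equation}

\section{The Euler class}\label{euler}

Regard $V_{2k}(\RR^n)$ as the space of $\RR$-linear isometric embeddings $v:\CC^k\to\RR^n$. The group $U(k)$ acts on it by $g\cdot v=v\circ g^{-1}$. Let $T\subset U(k)$ be the diagonal torus, and identify its characters with the integral linear forms in $x_1,\dots,x_k$.

Let $E$ be a real representation of $T$ with no non-zero fixed vector. It is a sum of $N=\frac12\dim E$ planes, on which $T$ acts by non-zero characters $\ell_1,\dots,\ell_N$, each defined up to sign. Let $\ell'_j$ be obtained from $\ell_j$ on dividing by the greatest common divisor of its coefficients, and put
$$
f_E:=\ell'_1\cdots\ell'_N \bmod p .
$$
This is a non-zero element of $\FF_p[x_1,\dots,x_k]$ of degree $N$. Its sign plays no role.

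\begin{prop}\label{propeuler}
If $\wdt(f_EW_k)<n$, then every continuous $T$-equivariant map $\phi:V_{2k}(\RR^n)\to E$ has a zero.
\end{prop}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\CC^k$ and put
$$
w_a:=\bigl(v(\epsilon_a)+\sqrt{-1}\,v(\sqrt{-1}\,\epsilon_a)\bigr)/\sqrt2\in\CC^n .
$$
This identifies $V_{2k}(\RR^n)$ equivariantly with the subset of $(S^{2n-1})^k$ given by
$$
w_a\cdot w_b=0\quad(a\le b),\qquad w_a\cdot\overline{w_b}=0\quad(a<b).
$$
Here the dot is the standard bilinear form, and $T$ acts on the spheres by scalars. Extend $\phi$ to $(S^{2n-1})^k$ by Tietze's theorem, and average over $T$ to make the extension equivariant.

Suppose that $\phi$ has no zero on $V_{2k}(\RR^n)$. Then $\phi$ and the functions $w_a\cdot w_b$, $w_a\cdot\overline{w_b}$ above have no common zero. They define a nowhere vanishing section of a sum of complex line bundles on $(\CC\PP^{n-1})^k$. The Euler class of this sum is
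$$
\ell_1\cdots\ell_N\prod_a2x_a\prod_{a<b}(x_a^2-x_b^2)\ \in\ \ZZ[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n),
$$
and it must be zero. The ring is torsion-free, so we may replace $\ell_j$ by $\ell_j'$ and $2x_a$ by $x_a$. As $p-1$ is even, \eqref{defW} shows that $\prod x_a\prod(x_a^2-x_b^2)$ divides $W_k$. Reducing modulo $p$, we find $\wdt(f_EW_k)\ge n$.
\end{proof}

\begin{lem}\label{lemadm}
Let $E$ be a real representation of $U(k)$ in which the scalar $e^{2\pi i/p}$ fixes no non-zero vector. Then $f_E$ is admissible.
\end{lem}

\begin{proof}
The hypothesis says that no $\ell_j(\one)$ is divisible by $p$. Hence $f_E(\one)\ne0$. Since $U(k)$ contains the permutation matrices, the family $\{\pm\ell_j\}$ is stable under permutations of the variables. So every permutation multiplies $f_E$ by $\pm1$, and evaluation at $\one$ shows that the sign is $+1$.
\end{proof}

Let $E_d$ be the space of real forms of odd degree $d$ on the real vector space $\CC^k$. The scalars of $U(k)$ act on $E_d\otimes\CC$ with weights among $d,d-2,\dots,-d$, all of which are odd. So $f_d:=f_{E_d}$ is defined, and
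\begin{equation}\label{degfd}
\dim E_d=2k\,\nu_d(2k),\qquad \deg f_d=k\,\nu_d(2k).
\end{equation}
If $d<p$, none of these weights is divisible by $p$. In that case $E_d$ satisfies the hypothesis of Lemma \ref{lemadm}, and $f_d$ is admissible.

\begin{cor}\label{coreuler}
If $\wdt(f_{d_1}\cdots f_{d_c}W_k)<n$, then $m_\RR(\bd,n)\ge2k$.
\end{cor}

\begin{proof}
Apply Proposition \ref{propeuler} to the $U(k)$-equivariant map
\begin{equation}\label{testmap}
V_{2k}(\RR^n)\to E_{d_1}\oplus\cdots\oplus E_{d_c},\qquad v\mapsto(Q_1\circ v,\dots,Q_c\circ v).
\end{equation}
If $v$ is a zero, all the $Q_i$ vanish on its image.
\end{proof}

\section{Estimation of the width}\label{width}

We now bound $\wdt(fW_k)$ for admissible $f$. Let $k=ps$ and keep the notation of Section \ref{prelim}. We first compute certain coefficients of $FW_k$ when $DF=0$. We then find a multiple $F=fh$ of $f$ with this property for which $\overline h$ is a monomial of small degree.

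Let $\cA$ be the space of Laurent polynomials which are alternating in each group of variables. For $\alpha\in\ZZ^s$ put
$$
x^{[\alpha]}:=\prod_{j=1}^s\prod_{a=1}^p x_{j,a}^{\,p\alpha_j+a(p-1)} .
$$
Let $B:=\FF_p[Z_1^{\pm1},\dots,Z_s^{\pm1}]$ and define a $B$-linear map $\pi:\cA\to B$ by
$$
\pi(G):=\sum_{\alpha}\bigl(\mbox{coefficient of $x^{[\alpha]}$ in $G$}\bigr)\,Z^\alpha .
$$

\begin{lem}\label{lempi}
Let $F\in M$ satisfy $DF=0$. Then $\overline F$ is a polynomial in $Z_1,\dots,Z_s$, and
$$
\pi(FW_k)=\overline F\cdot\det\bigl(Z_j^{(i-1)(p-1)}\bigr)_{1\le i,j\le s}.
$$
\end{lem}

\begin{proof}
Every integer can be written uniquely as $p\beta+a(p-1)$ with $\beta\in\ZZ$ and $1\le a\le p$. In one variable,
$$
Dx^{p\beta+a(p-1)}=-a\,x^{p\beta+(a+1)(p-1)}.
$$
So the span $L_\beta$ of the $p$ monomials with given $\beta$ is a free module, and $\FF_p[x^{\pm1}]=\bigoplus_\beta L_\beta$. By (c), the module $\bigwedge^p\FF_p[x^{\pm1}]$ is the sum of the lines $\bigwedge^pL_\beta$, on which $D=0$, and of a free module spanned by the remaining wedge products of monomials. Now $\cA$ is the $s$-th tensor power of this module. Let $\Omega$ be the product of the polynomials $W_p$ formed from the $s$ groups. We obtain a decomposition of modules
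$$
\cA=B\,\Omega\oplus\ker\pi,\qquad \pi(\Omega)=1,\quad D\Omega=0,
$$
in which $\ker\pi$ is free. In particular $\pi\circ D=0$.

Let $G\in\cA$ satisfy $DG=0$. By (a), $G=\pi(G)\Omega+D^{p-1}G'$ for some $G'\in\cA$. Then $FG=\pi(G)F\Omega+D^{p-1}(FG')$, so
\begin{equation}\label{mult}
\pi(FG)=\lambda\,\pi(G),\qquad\mbox{where }\lambda:=\pi(F\Omega)\in B .
\end{equation}
Taking $G=\Omega,F\Omega,\dots,F^{p-1}\Omega$ in turn gives $\pi(F^p\Omega)=\lambda^p$.

We can also compute $\pi(F^p\Omega)$ directly. Let $F_\alpha$ be the coefficient of $\prod_{j,a}x_{j,a}^{\alpha_j}$ in $F$. All exponents in $F^p$ are divisible by $p$, so the only monomial of $\Omega$ which can contribute to $x^{[\alpha]}$ is $x^{[0]}$. Hence $\pi(F^p\Omega)=\sum F_\alpha Z^\alpha$. On the other hand, $F$ is invariant under the group $(\ZZ/p)^s$ which permutes each group of variables cyclically. An orbit of more than one monomial has size divisible by $p$, and contributes nothing to $F|_u$. By \eqref{diag}, this means that $\overline F=\sum F_\alpha z^\alpha$. So $\lambda^p=\overline F^{\,p}$ in $\FF_p[z_1^{\pm1},\dots,z_s^{\pm1}]$, and $\lambda=\overline F$. This proves the first assertion.

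Finally, $W_k$ spans the top exterior power of $\bigoplus_{i=0}^{s-1}L_{i(p-1)}$, so $DW_k=0$. The monomial $x^{[\alpha]}$ occurs in $W_k$ exactly when $\alpha$ is a permutation of $(0,p-1,\dots,(s-1)(p-1))$. Its coefficient is the sign of this permutation, because $p$ is odd. So $\pi(W_k)$ is the determinant in the statement, and \eqref{mult} with $G=W_k$ completes the proof.
\end{proof}

In the next three lemmas $f$ is admissible and $\nabla$ is as in \eqref{nabla}. The first of them turns approximate solutions of $\nabla h=0$ into exact ones.

\begin{lem}\label{lemlift}
Let $\theta_1,\dots,\theta_t$ be a regular sequence of $p$-th powers in $M$. Suppose that $\mu_i\theta_i\in D^{p-1}(I)$ for each $i$, where $\mu_i$ is a monomial in $Z_1,\dots,Z_s$. If $h\in M$ and $\nabla h\in(\theta_1,\dots,\theta_t)$, then there exists $h'\in M$ with
$$
\nabla h'=0\qquad\mbox{and}\qquad \overline{h'}=\mu_1\cdots\mu_t\,\overline h .
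$$
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. The ideal $\fb:=(\theta_1,\dots,\theta_{t-1})$ is stable under $\nabla$. Write $\nabla h\equiv\theta_tv \bmod\fb$. Applying $\nabla^{p-1}$ gives $\theta_t\nabla^{p-1}v\in\fb$, and hence $\nabla^{p-1}v\in\fb$. Choose $\vartheta\in I$ with $D^{p-1}\vartheta=\mu_t\theta_t$ and put
$$
v':=\sum_{i=0}^{p-2}(-1)^i\,(D^{p-2-i}\vartheta)\,\nabla^iv .
$$
Then $v'\in I$ by \eqref{DMI}. By \eqref{nabla}, the sum for $\nabla v'$ telescopes:
$$
\nabla v'=(D^{p-1}\vartheta)\,v-\vartheta\,\nabla^{p-1}v\equiv\mu_t\theta_tv \mod\fb .
$$
So $\nabla(\mu_th-v')\in\fb$, and the inductive hypothesis applies to $\mu_th-v'$.
\end{proof}

\begin{lem}\label{lemone}
If $s=1$, there exists $h\in M$ with $\nabla h=0$ and $\overline h=z_1^\kappa$, where $0\le\kappa\le\frac32(p-1)^2$.
\end{lem}

\begin{proof}
We omit the index $j=1$. Put $\theta_i:=P_i^{\,p}$ for $p-1\le i\le2p-3$, and let $\fb\subset I$ be the ideal generated by these $p-1$ elements. By \eqref{trace}, each $\theta_i$ lies in $D^{p-1}(I)$.

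We claim that the $\theta_i$ and $Z$ have no common zero in $\overline{\FF}_p^{\,p}$ except the origin. At such a zero some coordinate vanishes. So the distinct non-zero coordinates $v_1,\dots,v_l$ have multiplicities $n_1,\dots,n_l$ between $1$ and $p-1$, and $l\le p-1$. We have $\sum_a n_av_a^i=0$ for $p-1$ consecutive values of $i$. By the Vandermonde determinant, this forces $l=0$.

So the $\theta_i$, followed by $Z$, form a homogeneous system of parameters of the polynomial ring $M$, and therefore a regular sequence. The Hilbert series of $M/(\fb,Z)$ is a polynomial of degree
$$
\tau:=\sum_{i=p-1}^{2p-3}pi+p^2-\sum_{i=1}^pi=\frac32\,p(p-1)^2 .
$$

There exist homogeneous $h\in M$ with $\nabla h\in\fb$ and $\overline h\ne0$, for example $h=f^{p-1}$. Choose one of least degree. If $\deg h>\tau$, then $h\equiv Zh_1\bmod\fb$ with $h_1$ homogeneous of smaller degree. Then $\overline{h_1}\ne0$ and $Z\nabla h_1\in\fb$, so $\nabla h_1\in\fb$, contrary to the choice of $h$. Hence $\deg h\le\tau$. After scaling, $\overline h=z^\kappa$ with $p\kappa\le\tau$. Now apply Lemma \ref{lemlift} with all $\mu_i=1$.
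\end{proof}

For arbitrary $s$ we have a similar statement with a larger bound. Its proof is given in the appendix.

\begin{lem}\label{lemblocks}
For any $s$, there exists $h\in M$ with $\nabla h=0$ and $\overline h=(z_1\cdots z_s)^\kappa$, where $0\le\kappa\le p^2(p-1)$.
\end{lem}

\begin{prop}\label{propmain}
Let $k=p^r$ with $r\ge1$ and let $f\in\FF_p[x_1,\dots,x_k]$ be admissible. Then
$$
\wdt(fW_k)\le\frac{\deg f}{k}+4pk-p^2 .
$$
\end{prop}

\begin{proof}
Put $s=p^{r-1}$. Take $h$ and $\kappa$ from Lemma \ref{lemone} if $r=1$, and from Lemma \ref{lemblocks} if $r\ge2$. Then $F:=fh$ satisfies $DF=0$. By Lemma \ref{lempi}, $\overline F=g(Z_1,\dots,Z_s)$ for some polynomial $g$ over $\FF_p$. By \eqref{diag},
$$
g(u_1,\dots,u_s)^{p^2}=F|_u=(f|_u)\cdot(u_1\cdots u_s)^{p\kappa}.
$$
The right hand side is an admissible polynomial in $s$ variables. Hence so is $g$, and
$$
\deg g=\frac{\deg f+k\kappa}{p^2}.
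$$

Lemma \ref{lempi} also gives
$$
(Z_1\cdots Z_s)^{p-1}\,\pi(FW_k)=(gW_s)(Z_1,\dots,Z_s).
$$
So $FW_k$ contains a monomial $x^{[\alpha]}$ with $\max_j(\alpha_j+p-1)=\wdt(gW_s)$. The largest exponent in $x^{[\alpha]}$ is $p\max_j(\alpha_j+p-1)$. Together with \eqref{mono}, this shows that
\begin{equation}\label{descent}
\wdt(fW_k)\le\wdt(FW_k)\le p\,\wdt(gW_s).
\end{equation}

If $r=1$, then $\wdt(gW_1)=\deg g+p-1$, and \eqref{descent} yields
$$
\wdt(fW_p)\le\frac{\deg f}p+\kappa+p(p-1)\le\frac{\deg f}p+3p^2 ,
$$
as required. If $r\ge2$, then \eqref{descent} and induction on $r$ give
$$
\wdt(fW_k)\le p\left(\frac{\deg g}{s}+4ps-p^2\right)=\frac{\deg f}k+\kappa+4pk-p^3 .
$$
Since $\kappa\le p^3-p^2$, the result follows.
\end{proof}

When $d\ge p$, some factors of $f_d$ vanish at $\one$. To deal with these we need a second and more elementary estimate. It rests on expanding a polynomial over the subring of $q$-th powers, as in the theory of $F$-purity \cite{fe}.

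\begin{lem}\label{lemfrob}
Let $k$ and $q$ be powers of $p$ and let $g\in\FF_p[x_1,\dots,x_k]$ be admissible. Let $J_1$ and $J_2$ be non-zero homogeneous polynomials with $J_1(\one)\ne0$ and $\deg J_2<q$. Then
$$
\wdt(g^qJ_1J_2)\le\frac{q\deg g}{k}+\deg J_1+\deg J_2+q .
$$
\end{lem}

\begin{proof}
Write $J_1J_2=\sum_\alpha x^\alpha H_\alpha^q$, where $\alpha$ runs over $\{0,\dots,q-1\}^k$ and the $H_\alpha$ are homogeneous. The order of vanishing of $J_1J_2$ at $\one$ is at most $\deg J_2<q$. So $H_\alpha(\one)\ne0$ for some $\alpha$, which we fix. The summands of $g^qJ_1J_2=\sum_\beta x^\beta(gH_\beta)^q$ have no monomials in common. Therefore
$$
\wdt(g^qJ_1J_2)\le q\,\wdt(gH_\alpha)+q .
$$

Let $G$ be the product of $g$ and the $k$ polynomials obtained from $H_\alpha$ by cyclic permutation of the variables. Then $G$ is invariant under the $p$-group $\ZZ/k$, and $G(\one)\ne0$. An orbit of more than one monomial contributes nothing to $G(\one)$, so $G$ contains a power of $x_1\cdots x_k$. Hence
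$$
\wdt(gH_\alpha)\le\wdt(G)=\frac{\deg G}{k}=\frac{\deg g}k+\deg H_\alpha .
$$
It remains to note that $q\deg H_\alpha\le\deg J_1+\deg J_2$.
\end{proof}

\section{Main Theorems}\label{main}

\begin{theorem}\label{thmbu}
Let $p$ be an odd prime and $k=p^r$ with $r\ge1$. Let $E$ be a real representation of $U(k)$ in which the scalar matrix $e^{2\pi i/p}$ fixes no non-zero vector. If
$$
n\ge\frac{\dim E}{2k}+4pk,
$$
then every continuous map from the Stiefel manifold $V_{2k}(\RR^n)$ to $E$ which is equivariant for the diagonal torus of $U(k)$ has a zero.
\end{theorem}

\begin{proof}
By Lemma \ref{lemadm}, $f_E$ is admissible, and its degree is $\frac12\dim E$. Proposition \ref{propmain} gives $\wdt(f_EW_k)<n$, so Proposition \ref{propeuler} applies.
\end{proof}

The term $\dim E/2k$ cannot be lowered. If $n\le\dim E/2k$, then the rank of the bundle associated with $E$ exceeds the dimension of $V_{2k}(\RR^n)/T$, and a general section has no zero.

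\begin{cor}\label{corforms}
Let $d_1,\dots,d_c$ be odd and less than $p$, and let $m=2p^r$ with $r\ge1$. If
$$
n\ge\nu_{\bd}(m)+2pm,
$$
then $m_\RR(\bd,n)\ge m$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thmbu} to the map \eqref{testmap}, using \eqref{degfd}.
\end{proof}

\begin{theorem}\label{thmuniform}
There is an absolute constant $m_0$ with the following property. If $d_1,\dots,d_c$ are odd, $m\ge m_0$ and $n\ge m+\nu_{\bd}(m)$, then any real forms of degrees $d_1,\dots,d_c$ in $n$ variables vanish on a common real subspace of dimension at least $m-m^{4/5}$.
\end{theorem}

\begin{proof}
A linear form can be removed by restricting to a hyperplane on which it vanishes. This lowers both $n$ and $\nu_{\bd}(m)$ by $1$, and there is nothing to prove if no forms remain. So we may assume that $c\ge1$ and that all $d_i\ge3$. Below, ``for large $m$'' means for $m$ greater than an absolute constant.

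By \cite{bhp}, the interval $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Hence, for large $m$, there is an odd prime $p$ with
$$
m-m^{4/5}\le2p^2\le m-\tfrac12m^{4/5},
$$
because these inequalities confine $p$ to an interval below $\sqrt m$ whose length has order $m^{3/10}$. Note that $\frac12\sqrt m\le p\le\sqrt m$. Put
$$
k:=p^2,\qquad \eta:=\tfrac14m^{-1/5},\qquad \nu:=\nu_{\bd}(m).
$$
We shall prove that $m_\RR(\bd,n)\ge2k$. The ratio $(2k+j)/(m+j)$ is less than $1$ for all $j\ge1$, and at most $1-\eta$ for $j\le m$. Therefore
\begin{equation}\label{ratio}
\nu_d(2k)\le(1-\eta)^{\min\{d-1,\,m\}}\,\nu_d(m).
\end{equation}
The product formula for $\nu_d(m)$ also shows that it increases with $d$ and is at most $m^{d-1}$.

Suppose first that all $d_i<p$. We have $\nu\ge\nu_3(m)\ge m^2/6$, so $\eta\nu\ge m^{9/5}/24\ge4pk$ for large $m$. By \eqref{ratio},
$$
\nu_{\bd}(2k)+4pk\le(1-\eta)\nu+\eta\nu<n,
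$$
and Corollary \ref{corforms} applies.

Now suppose that some $d_i\ge p$. Then $\nu\ge\nu_p(m)\ge2^{p-1}$. Put $t:=m^{1/4}$, which is less than $p$ for large $m$, and
$$
J_1:=\prod_{t<d_i<p}f_{d_i},\qquad J_2:=W_k\prod_{d_i\ge p}f_{d_i}.
$$
Then $J_1(\one)\ne0$ and $J_2\ne0$. By \eqref{degfd} and \eqref{ratio},
$$
\deg J_1\le m\nu\, e^{-\eta(t-1)},\qquad \deg J_2\le m^3+m\nu\, e^{-\eta(p-1)}.
$$
Here $\eta t=\frac14m^{1/20}$ and $\eta p\ge\frac18m^{3/10}$. Using $\nu\ge2^{p-1}$, we obtain for large $m$
$$
\deg J_1\le\frac\nu m,\qquad \deg J_2\le\nu\exp\bigl(-\tfrac1{10}m^{3/10}\bigr).
$$
Let $q$ be the least power of $p$ greater than $\deg J_2$, so that $q\le p\deg J_2$. Since $\log(p\,t\,m^t)=O(m^{1/4}\log m)$, we have for large $m$
$$
\deg J_2<q\le q\,t\,m^t\le\frac\nu m .
$$

For odd $d\le t$, let $c_d$ be the number of $i$ with $d_i=d$, and define
$$
g:=\prod_{d\le t,\ d\ \mathrm{odd}}f_d^{\lceil c_d/q\rceil}.
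$$
This polynomial is admissible, and by \eqref{degfd} and \eqref{ratio},
$$
\frac{q\deg g}{k}\le\sum_{d_i\le t}\nu_{d_i}(2k)+q\sum_{d\le t}\nu_d(2k)\le(1-\eta)\nu+q\,t\,m^t .
$$
By construction, $f_{d_1}\cdots f_{d_c}W_k$ divides $g^qJ_1J_2$. So \eqref{mono} and Lemma \ref{lemfrob} give, for large $m$,
$$
\wdt(f_{d_1}\cdots f_{d_c}W_k)\le(1-\eta)\nu+\frac{4\nu}m<\nu<n .
$$
Corollary \ref{coreuler} now shows that $m_\RR(\bd,n)\ge2k$.
\end{proof}

\begin{cor}\label{corasym}
Fix an odd integer $d\ge3$. Then
$$
m_\RR(d,n)\sim(d!\,n)^{1/(d-1)}\qquad\mbox{as } n\to\infty .
$$
Equivalently, the least $n$ such that every real form of degree $d$ in $n$ variables vanishes on a subspace of dimension $m$ is asymptotic to $m^{d-1}/d!$.
\end{cor}

\begin{proof}
We have $m+\nu_d(m)\sim m^{d-1}/d!$. So the largest $m$ satisfying \eqref{count} is asymptotic to $(d!\,n)^{1/(d-1)}$. For this $m$ and large $n$, we have $m-m^{4/5}\le m_\RR(d,n)\le m$.
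\end{proof}

\begin{rem}
The forms enter the proofs only through the equivariant map \eqref{testmap}. Hence the same results hold for arbitrary continuous sections of $\bigoplus_i\Sym^{d_i}S^*$, where $S$ is the tautological bundle on the Grassmannian of $2k$-planes in $\RR^n$ and $k$ is chosen as in the proofs. This is the setting of \cite[Theorem 4]{dk}.
\end{rem}

\section{Further results and examples}\label{further}

Corollary \ref{corforms} is often precise enough to determine $m_\RR$ exactly.

\begin{ex}
Let $d\ge5$ be odd and let $p>d$. Then $m_\RR(d,n)=m_\CC(d,n)=2p$ whenever
$$
\nu_d(2p)+4p^2\le n<2p+1+\nu_d(2p+1).
$$
For fixed $d$, the number of $n$ with $m_\CC(d,n)=2p$ has order $p^{d-2}$, and at most $4p^2$ of them lie outside this range.

For instance, take $d=7$ and $p=11$. Every complex form of degree $7$ in $n$ variables vanishes on a subspace of dimension $22$ if and only if $n\ge53842$. For real forms, \eqref{eqdk} requires $n\ge1184062$, whereas Corollary \ref{corforms} requires $n\ge54304$. In fact $m_\RR(7,n)=22$ for $54304\le n\le67882$.
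\end{ex}

\begin{ex}
Theorem \ref{thmbu} applies to tensors of any symmetry type. Fix an odd $d\ge3$ and take $k=p^2$ with $p>d$. Let $E$ be the space of all real $d$-linear forms on $\CC^k$, or the space of alternating ones. The scalars act with odd weights between $-d$ and $d$, and the error term $4k^{3/2}$ is $o(k^{d-1})$. Moreover the ratio of consecutive primes tends to $1$. So every $d$-linear form on $\RR^n$ restricts to zero on a subspace of dimension $(1-o(1))\,n^{1/(d-1)}$. Every alternating $d$-form does so on a subspace of dimension $(1-o(1))(d!\,n)^{1/(d-1)}$. A count of parameters shows that both statements are asymptotically optimal.
\end{ex}

\begin{ex}
Let $K$ be any field and $k=p^r$ with $r\ge1$. Let $Q_1,\dots,Q_c$ be forms on $K^n$ whose degrees $d_i$ are prime to $p$, but not necessarily odd. We claim that, if
$$
n\ge\nu_{\bd}(k)+4pk,
$$
then the $Q_i$ vanish on a common $k$-dimensional subspace defined over an extension of $K$ of degree prime to $p$.

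In terms of the Chern roots of $S^*$, the top Chern class of $\bigoplus_i\Sym^{d_i}S^*$ on the Grassmannian of $k$-planes in $K^n$ is
$$
f=\prod_{i=1}^c\ \prod_{a_1+\cdots+a_k=d_i}(a_1x_1+\cdots+a_kx_k).
$$
Modulo $p$ this is admissible of degree $k\nu_{\bd}(k)$. By Proposition \ref{propmain} and \eqref{mono}, $f\prod_{a<b}(x_a-x_b)$ has width less than $n$ modulo $p$. So some Schur polynomial $s_\lambda$ with $\lambda_1\le n-k$ has a coefficient in $f$ which is prime to $p$. The product of the top Chern class with the complementary Schubert class therefore has degree prime to $p$. By \cite[Section 14.1]{fu}, this product is represented by a zero-cycle on the zero scheme of the section defined by the $Q_i$. That scheme thus has a closed point of degree prime to $p$.
\end{ex}

\section*{Appendix. Proof of Lemma \ref{lemblocks}}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

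Put $I^{[p]}:=(e_{j,i}^{\,p}\mid 1\le j\le s,\ 1\le i<p)\subset M$. We solve $\nabla h=0$ modulo $I^{[p]}$ by successive approximation and then apply Lemma \ref{lemlift}. The obstructions vanish because of the following lemma. It is an analogue of the periodicity of symmetric powers of representations of $\ZZ/p$ found by Almkvist and Fossum \cite{af}.

\begin{lem}\label{lemA1}
Let $\Sigma:=\FF_p[\xi_1,\dots,\xi_p]/(\xi_p^p)$, graded by $\deg\xi_i=1$. Make $\Sigma$ a module by means of the derivation with $\xi_1\mapsto0$ and $\xi_i\mapsto-(i-1)\xi_{i-1}$ for $2\le i\le p$. Then $\Sigma_l$ is free for every $l>0$.
\end{lem}

\begin{proof}
The span $V$ of the $\xi_i$ is a single Jordan block of size $p$. By (c), $\Sym^lV$ is free for $0<l<p$. For $l\ge p$, the Koszul complex
$$
0\to{\textstyle\bigwedge^p}V\otimes\Sym^{l-p}V\to\cdots\to V\otimes\Sym^{l-1}V\to\Sym^lV\to0
$$
is an exact sequence of modules. Its first term is isomorphic to $\Sym^{l-p}V$, and its $p-1$ middle terms are free by (c). As $p-1$ is even, (d) shows that $\Sym^lV$ and $\Sym^{l-p}V$ have the same Jordan blocks of size less than $p$. So $\Sym^lV$ is free if $p\nmid l$. If $p\mid l$, it is the sum of a free module and one block of size $1$.

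When $p\nmid l$, the module $\Sigma_l=\Sym^lV/\xi_p^p\,\Sym^{l-p}V$ is free by (b). When $p\mid l$, let $N_l$ be the part of degree $l$ of the ideal $(\xi_1,\dots,\xi_{p-1})$ of $\Sym V$. Then $\Sym^lV=\FF_p\,\xi_p^l\oplus N_l$ as modules, so $N_l$ is free. For $l>0$ we have $\Sigma_l=N_l/\xi_p^pN_{l-p}$, which is again free by (b).
\end{proof}

Next we compute $D$ on the generators of $M$. Fix one group of variables and omit its index. Let $\hat e_{i}^{\,(a)}$ be the $i$-th elementary symmetric function of the variables of this group other than $x_a$. The relations $e_l=\hat e_l^{\,(a)}+x_a\hat e_{l-1}^{\,(a)}$ and $\hat e_p^{\,(a)}=0$ give
$$
x_a^{p-i+1}\,\hat e_{i-1}^{\,(a)}=\sum_{l=i}^p(-1)^{l-i}e_l\,x_a^{p-l}\qquad(1\le i\le p).
$$
Multiplying by $x_a^{i-1}$ and summing over $a$, we get
$$
De_i=\sum_{l=i}^p(-1)^{l-i}e_l\,P_{p+i-1-l}.
$$
Here $P_0=0$. For $0<l<p$, Newton's identities show that $P_l$ is a polynomial in $e_1,\dots,e_l$ with no constant term and with linear part $(-1)^{l-1}l\,e_l$. It follows that
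\begin{equation}\label{De}
De_i=z\,A_i(e_1,\dots,e_{p-1})+C_i(e_1,\dots,e_{p-1})\qquad(1\le i\le p),
\end{equation}
where the polynomials $A_i$ and $C_i$ have the following properties. If $e_l$ is given weight $l$, they are weighted homogeneous of weights $i-1$ and $i+p-1$ respectively. We have $A_1=0$, and $A_i$ has linear part $-(i-1)e_{i-1}$ for $i\ge2$. Finally, $C_i$ has no constant or linear terms.

The polynomial $\sigma$ is symmetric of degree $p-1$. So it is a polynomial in the $e_{j,i}$ with $i<p$, and there is an integer $\sigma_0$ with $0\le\sigma_0<p$ such that
\begin{equation}\label{sigma}
\sigma\equiv\sigma_0\,(e_{1,p-1}+\cdots+e_{s,p-1})\mod I^2 .
\end{equation}

\begin{lem}\label{lemA2}
Let $w:=\frac12p(p^2-1)$. There exists $h\in M$ with $\nabla h\in I^{[p]}$ and $\overline h=(z_1\cdots z_s)^{w-\sigma_0}$.
\end{lem}

\begin{proof}
Introduce new variables $y_1,\dots,y_s$ and put
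$$
M':=M[y_1,\dots,y_s]/(y_1^p-Z_1,\dots,y_s^p-Z_s).
$$
This ring is free over $M$, with basis $y^\beta$ for $\beta\in\{0,\dots,p-1\}^s$. It embeds in $M'':=M'[Z_1^{-1},\dots,Z_s^{-1}]$, where the $y_j$ are units. Extend $D$ and $\nabla$ to $M''$ by $Dy_j=0$. We still have $\nabla^p=0$. Define
$$
\xi_{j,i}:=y_j^{-i}e_{j,i}\quad(1\le i<p),\qquad \xi_{j,p}:=y_j^{-p}(z_j-y_j).
$$
Let $R\subset M''$ be the subring generated by the $y_j$ and the $\xi_{j,i}$. The defining relations of $M'$ can be written as $(z_j-y_j)^p=0$, so
$$
R=\FF_p[y_j,\xi_{j,i}]/(\xi_{1,p}^{\,p},\dots,\xi_{s,p}^{\,p}).
$$
Let $\fa\subset R$ be the ideal generated by all the $\xi_{j,i}$. Then $\sigma\in\fa$. Substitute $z_j=y_j+y_j^p\xi_{j,p}$ in \eqref{De} and write $\xi_j=(\xi_{j,1},\dots,\xi_{j,p-1})$. By weighted homogeneity,
$$
D\xi_{j,i}=A_i(\xi_j)+y_j^{p-1}\bigl(\xi_{j,p}A_i(\xi_j)+C_i(\xi_j)\bigr)\qquad(1\le i\le p).
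$$
This lies in $R$ and is congruent to $-(i-1)\xi_{j,i-1}$ modulo $\fa^2$. So $\nabla$ preserves $R$ and every power of $\fa$. With the operator induced by $\nabla$,
$$
\fa^l/\fa^{l+1}\simeq\FF_p[y_1,\dots,y_s]\otimes\bigoplus_{l_1+\cdots+l_s=l}\Sigma_{l_1}\otimes\cdots\otimes\Sigma_{l_s},
$$
the action on the first factor being zero. By Lemma \ref{lemA1} and (c), this module is free for $l>0$.

We now construct $H_l\in1+\fa$ with $\nabla H_l\in\fa^l$ for all $l\ge1$, starting from $H_1=1$. The class of $\nabla H_l$ in $\fa^l/\fa^{l+1}$ is killed by $\nabla^{p-1}$. By (a), it is the class of $\nabla v$ for some $v\in\fa^l$, and we put $H_{l+1}:=H_l-v$.

The ideal $\fb\subset R$ generated by the $\xi_{j,i}^{\,p}$ with $i<p$ is stable under $\nabla$, and it contains $\fa^l$ for large $l$. Take such an $l$ and delete from $H_l$ all monomials lying in $\fb$. We obtain $H\in1+\fa$ with $\nabla H\in\fb$, of degree at most $p-1$ in each $\xi_{j,i}$. Since $(p-1)(1+2+\cdots+p)=w$, the element $(y_1\cdots y_s)^wH$ lies in $M'$. Write
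\begin{equation}\label{expand}
(y_1\cdots y_s)^wH=\sum_\beta h_\beta\,y^\beta,\qquad h_\beta\in M .
\end{equation}
We have $\nabla H\in I^{[p]}M''$, and the $Z_j$ are not zero divisors on $M/I^{[p]}$. Hence $\nabla h_\beta\in I^{[p]}$ for every $\beta$.

The homomorphism $M''\to\FF_p[z_1^{\pm1},\dots,z_s^{\pm1}]$ which extends $F\mapsto\overline F$ and sends $y_j$ to $z_j$ kills $\fa$. Applied to \eqref{expand}, it gives
\begin{equation}\label{residues}
(z_1\cdots z_s)^w=\sum_\beta\overline{h_\beta}\,z^\beta .
\end{equation}
Now $I/I^2$ is free over $\FF_p[z_1,\dots,z_s]$ on the $e_{j,i}$ with $i<p$. By \eqref{De} and \eqref{sigma}, the coefficient of $e_{j,p-1}$ in the class of $\nabla h_\beta$ is
$$
z_j\,\frac{\partial\overline{h_\beta}}{\partial z_j}+\sigma_0\,\overline{h_\beta}.
$$
This is zero, because $I^{[p]}\subset I^2$. So all exponents occurring in $\overline{h_\beta}$ are congruent to $-\sigma_0$ modulo $p$. The summands in \eqref{residues} therefore have no monomials in common. Since $p$ divides $w$, the only non-zero summand is the one with $\beta=(\sigma_0,\dots,\sigma_0)$. For this $\beta$, the element $h:=h_\beta$ has the required properties.
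\end{proof}

\begin{proof}[Proof of Lemma \ref{lemblocks}]
By Newton's identities, the power sums $P_{j,i}$ with $1\le i<p$ generate the ideal $I$, and together with the $z_j$ they are polynomial generators of $M$. So the elements $\theta_{j,i}:=P_{j,i}^{\,p}$ form a regular sequence which generates $I^{[p]}$. Put $\mu_{j,i}:=Z_j^{\,p-1-i}$. As
$$
p(p-1-i)+pi-(p-1)^2=p-1\ge0,
$$
the product $\mu_{j,i}P_{j,\,pi-(p-1)^2}$ is a polynomial. It vanishes under the substitution $x_{j,a}=u_j$, so it lies in $I$. By \eqref{trace}, $\mu_{j,i}\theta_{j,i}\in D^{p-1}(I)$.

We may thus apply Lemma \ref{lemlift} to the element given by Lemma \ref{lemA2}. This produces $h\in M$ with $\nabla h=0$ and $\overline h=(z_1\cdots z_s)^\kappa$, where
$$
\kappa=w-\sigma_0+p\sum_{i=1}^{p-1}(p-1-i)\le\frac{p(p-1)(2p-1)}2\le p^2(p-1).
$$
\end{proof}

\end{document}
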